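\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\cF{{\mathcal F}}
\let\wh=\widehat
\let\wt=\widetilde
\let\la=\lambda
\let\La=\Lambda

\begin{document}

\title{On Sonine functions divisible by Zeta(s)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Burnol's decomposition of the Sonine spaces
into co-Poisson sums and evaluators at the zeros of the Riemann zeta
function. We also show that the countable exceptional set allowed by
his theorem is empty.
\end{abstract}

\tableofcontents

\section{Introduction}

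\subsection{The setting}

An even square-integrable function $f$ belongs to the Sonine space
$K_\la$ when both $f$ and its Fourier transform vanish on
$(-\la,\la)$. Its Mellin transform is then entire, and one may ask
when this transform is divisible by $\zeta(s)$. The main theorem of
Burnol's \emph{On Fourier and Zeta(s)} \cite[6.14]{FZ} gives the
answer. For $\la\geq1$ it happens only for $f=0$. For $\la<1$ it
happens exactly when $f$ is a \emph{co-Poisson sum}
$$f(t)=\sum_{n\geq1}\frac{\alpha(t/n)}{n},\qquad
\operatorname{supp}\alpha\subset[\la,1/\la].$$
The theorem also describes how the spaces of such sums vary with
$\la$, and shows that the sums with smooth $\alpha$ are dense in them
for all but countably many $\la$.

The original proof places the quotient by $\zeta(s)$ in the Nevanlinna
class of two half-planes and obtains its exact exponential type from a
theorem of Krein. It goes on to use an auxiliary family of spaces with
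meromorphic Mellin transforms, the Pollard--de~Branges--Pitt
approximation lemma, the Phragm\'en--Lindel\"of principle, and Cauchy
projections onto Hardy spaces \cite[6.10, 6.16--6.25]{FZ}. The sequel
\cite{Two} proves the analogous decomposition for the auxiliary
spaces, again through Krein's theorem. We know of no other proof.

\subsection{What this paper does}

We prove the whole theorem without any of these tools. The point is
that the value of the exponential type is not needed. Any finite bound
produces a compactly supported $\alpha$. A co-Poisson sum begins
exactly where $\alpha$ begins, so the gap of $f$ then controls one end
of the support of $\alpha$, and the gap of the Fourier transform
controls the other. A finite bound follows from the mean value
inequality on two discs. The cases $\la<1$, $\la=1$ and $\la>1$ are
covered by the same argument.

Section 2 sets up the spaces and states the theorem, and Section 3
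proves it. Besides standard real and complex analysis, these two
sections use Poisson summation, the Paley--Wiener theorem, and the
continuation and functional equation of $\zeta(s)$. They assume no
result from \cite{FZ} or from the theory of Sonine spaces.

The last two sections are supplements, on which the proof does not
depend. Section 4 shows that the smooth sums are dense for
\emph{every} $\la<1$. This answers the question raised after
\cite[6.15]{FZ}, and appears to be new. Section 5 recovers the
companion theorem \cite[6.30]{FZ} on Dirichlet $L$-series.

\subsection{Acknowledgement of sources}

The plan of dividing by $\zeta(s)$ and finishing with Paley--Wiener is
Burnol's; for $\la=1$ he already works on the line
$\operatorname{Re}s=2$. The smoothing and separability arguments are
also close to his. He notes that a co-Poisson sum determines the
support of $\alpha$ (\cite[6.26]{FZ}, \cite[\S2]{Two}); here that
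remark takes over the work of Krein's formula for the type.

The two-disc estimate is a local form of the classical way to bound an
entire quotient, for which see \cite[Lecture 2]{Lev}. Division by zeta
is controlled without Krein's theorem in two different completeness
problems: by lower bounds on horizontal segments in \cite[\S5]{Two},
and by the order of a quotient and Phragm\'en--Lindel\"of in
\cite[Lemma 2]{Lau}.

Lemma \ref{theta} is essentially due to de~Branges \cite{Bra}. We
prove it by Riemann's theta integral, which is used in the same way
for a Hankel transform in \cite{Scat}. The computation in Proposition
\ref{converse} is a special case of the one behind the co-Poisson
formula of Duffin--Weinberger \cite{DW} and Burnol \cite[\S4]{FZ}.

\section{Sonine spaces, evaluators $Z^\la_{\rho,k}$, co-Poisson sums}

Let $K=L^2((0,\infty),dt)$, with norm $\|\cdot\|$ and bilinear form
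$[f,g]=\int_0^\infty fg\,dt$. Its elements are also regarded as even
functions. The Fourier transform
$\cF f(u)=2\int_0^\infty\cos(2\pi tu)f(t)\,dt$ is a unitary involution
of $K$, and $[\cF f,g]=[f,\cF g]$. We write $s=\sigma+i\tau$,
$\La=1/\la$, and
$$\wh f(s)=\int_0^\infty f(t)t^{-s}\,dt,\qquad
Mf(s)=\pi^{-s/2}\Gamma(\tfrac s2)\wh f(s),\qquad
\zeta^*(s)=\pi^{-s/2}\Gamma(\tfrac s2)\zeta(s).$$
The inversion $If(t)=f(1/t)/t$ satisfies $\wh{If}(s)=\wh f(1-s)$. We
use two classical results in the following form.

\begin{itemize}
\item (Riemann; \cite[\S2.6]{Tit}.) The function $\zeta^*$ is
meromorphic, its poles are $0$ and $1$, and $\zeta^*(s)=\zeta^*(1-s)$.
It is bounded on the part $|\tau|\geq1$ of each vertical strip. Its
zeros are the non-trivial zeros $\rho$ of $\zeta$, with the same
multiplicities $m_\rho$.
\item (Paley--Wiener.) Let $G$ be entire, square-integrable on the
line $\sigma=2$, and such that $|G(s)|\leq Ce^{C|s|}$ for some $C$.
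Then $G=\wh\alpha$ for an $\alpha\in K$ with compact support in
$(0,\infty)$. This is \cite[Theorem 19.3]{Rud} for $z\mapsto G(2+iz)$,
after the substitution $t=e^x$.
\end{itemize}

\begin{definition}
For $\la>0$, $K_\la$ is the closed subspace of those $f\in K$ for
which $f$ and $\cF f$ vanish almost everywhere on $(0,\la)$.
\end{definition}

\begin{lem}\label{theta}
For $f\in K_\la$ the function $Mf$ extends from $\sigma>\frac12$ to an
entire function, and $M(\cF f)(s)=Mf(1-s)$. On each vertical strip
$|Mf|\leq C\|f\|$, with $C$ independent of $f$.
\end{lem}

\begin{proof}
Put $\theta_f(x)=2\int_0^\infty f(t)e^{-\pi x^2t^2}dt$ for $x>0$. The
Fourier transform of the Gaussian gives
$\theta_f(1/x)=x\,\theta_{\cF f}(x)$. So for $\sigma>\frac12$, by
Fubini,
$$Mf(s)=\int_0^\infty\theta_f(x)x^{s}\,\frac{dx}x
=\int_1^\infty\bigl(\theta_f(x)x^{s}+\theta_{\cF f}(x)x^{1-s}\bigr)
\frac{dx}x .$$
By Cauchy--Schwarz, $|\theta_f(x)|$ and $|\theta_{\cF f}(x)|$ are at
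most $2\|f\|e^{-\pi\la^2x^2}$ for $x\geq1$. All three assertions
follow from the last integral.
\end{proof}

By Cauchy's estimates the linear forms $f\mapsto(Mf)^{(k)}(\rho)$ are
continuous on $K_\la$.

\begin{definition}
The evaluator $Z^\la_{\rho,k}\in K_\la$ is given by
$[f,Z^\la_{\rho,k}]=(Mf)^{(k)}(\rho)$ for all $f\in K_\la$. The space
$Z_\la$ is the closed span of the $Z^\la_{\rho,k}$, for all
non-trivial zeros $\rho$ and $0\leq k<m_\rho$.
\end{definition}

The zeros and their multiplicities are invariant under complex
conjugation. Hence the orthogonal complement of $Z_\la$ in $K_\la$ is
the same for the scalar product as for the bilinear form, namely
\begin{equation}\label{N}
N_\la=\{f\in K_\la:\ Mf/\zeta^*\text{ is entire}\}.
\end{equation}

For $\alpha$ integrable with compact support in $(0,\infty)$, the
co-Poisson sum $S\alpha(t)=\sum_{n\geq1}\alpha(t/n)/n$ is locally
finite. Termwise integration gives, with absolute convergence,
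\begin{equation}\label{mellin}
\wh{S\alpha}(s)=\zeta(s)\wh\alpha(s)\qquad(\sigma>1).
\end{equation}
If $\alpha$ vanishes on $(0,a)$, then $S\alpha=\alpha$ on $(0,2a)$. So
for $\alpha\neq0$ the essential supports satisfy
\begin{equation}\label{start}
\min\operatorname{supp}S\alpha=\min\operatorname{supp}\alpha .
\end{equation}

\begin{definition}
For $0<\la<1$, let $A_\la$ be the space of integrable functions
$\alpha$ supported in $[\la,\La]$ with $\wh\alpha(0)=\wh\alpha(1)=0$.
Put $W'_\la=S(A_\la)\cap K$, and let $W_\la$ be the closure in $K$ of
the $S\alpha$ with $\alpha\in A_\la$ smooth on $(0,\infty)$.
\end{definition}

\begin{note}
These last sums do lie in $K$. Indeed
$S\alpha(t)=\frac1t\sum_{n\geq1}I\alpha(n/t)$ is a Riemann sum of mesh
$1/t$ for $\int_0^\infty I\alpha=\wh\alpha(1)=0$, so
$|S\alpha(t)|\leq\frac1t\int_0^\infty|(I\alpha)'|$. Since $S\alpha$
vanishes on $(0,\la)$,
\begin{equation}\label{riemann}
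\|S\alpha\|\leq C_\la\|\alpha\|_{C^1}
\qquad(\alpha\in A_\la\text{ smooth}).
\end{equation}
\end{note}

Here is the statement to be proved.

\begin{theorem}[Burnol {\cite[6.14]{FZ}}]\label{main}
\leavevmode
\begin{enumerate}
\item For $0<\la<1$ the space $W'_\la$ is closed,
$W_\la\subset W'_\la\subset K_\la$, and $K_\la$ is the orthogonal sum
of $W'_\la$ and $Z_\la$. Moreover
$$W'_\la=\bigcap_{0<\mu<\la}W_\mu=\bigcap_{0<\mu<\la}W'_\mu,\qquad
W_\la=\overline{\bigcup_{\la<\mu<1}W_\mu}
=\overline{\bigcup_{\la<\mu<1}W'_\mu}.$$
\item There are at most countably many $\la\in(0,1)$ with
$W_\la\neq W'_\la$.
\item For $\la\geq1$, $K_\la=Z_\la$.
\end{enumerate}
\end{theorem}

\section{Two discs, two ends of a support, and the main theorem}

\begin{prop}\label{division}
Let $\la>0$ and let $f\in N_\la$ be non-zero. Then $\la<1$, and
$f=S\alpha$ for a square-integrable $\alpha\in A_\la$.
\end{prop}

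\begin{proof}
The entire function $G=Mf/\zeta^*$ vanishes at the poles $0$ and $1$
of $\zeta^*$. The two functional equations give
\begin{equation}\label{G}
\wh f(s)=\zeta(s)G(s),\qquad \wh{\cF f}(s)=\zeta(s)G(1-s)
\qquad(\sigma>1).
\end{equation}

\emph{Growth.} For $\sigma\geq2$ we have
$|\zeta(s)|\geq2-\zeta(2)>\frac13$, so
$|G(s)|\leq3|\wh f(s)|\leq3\|f\|\la^{1/2-\sigma}$. The first of these
inequalities and Plancherel's theorem, applied to $t^{-3/2}f(t)\in K$,
show that $G$ is square-integrable on $\sigma=2$.

Let $B$ bound $|Mf|$ and $|\zeta^*|$ on the region
$-1\leq\sigma\leq5$, $|\tau|\geq1$. There $U=\log(B/|\zeta^*|)$ is
non-negative and superharmonic, and it majorizes the subharmonic
function $\log|G|$. If $\frac12\leq\sigma\leq2$ and $|\tau|\geq4$, the
discs $D(s,1)\subset D(2+i\tau,3)$ lie in this region. Integrating
with respect to area,
$$\log|G(s)|\;\leq\;\frac1\pi\iint_{D(s,1)}U
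\;\leq\;\frac1\pi\iint_{D(2+i\tau,3)}U
\;\leq\;9\,U(2+i\tau).$$
The right side is $O(|\tau|)$ by Stirling's formula, because
$|\zeta^*(2+i\tau)|\geq|\Gamma(1+i\tau/2)|/(3\pi)$.

What remains of the half-plane $\sigma\geq\frac12$ is bounded, so
$|G(s)|\leq Ce^{C|s|}$ on this half-plane. Replacing $f$ by $\cF f$
replaces $G(s)$ by $G(1-s)$, so such a bound holds everywhere. By
Paley--Wiener, $G=\wh\alpha$ for a non-zero $\alpha\in K$ with compact
support in $(0,\infty)$.

\emph{Support.} Compare \eqref{G} with \eqref{mellin} on the line
$\sigma=2$. Uniqueness of the Mellin transform gives
$$f=S\alpha,\qquad \cF f=S(I\alpha).$$
Let $a<b$ be the least and greatest points of
$\operatorname{supp}\alpha$. By \eqref{start} the support of $f$
begins at $a$, and that of $\cF f$ begins at $1/b$. Hence
$\la\leq a<b\leq1/\la$. This forces $\la<1$, and $\alpha\in A_\la$
because $G(0)=G(1)=0$.
\end{proof}

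\begin{prop}\label{converse}
For $0<\la<1$ one has $W'_\la\subset N_\la$.
\end{prop}

\begin{proof}
Let $f=S\alpha\in K$ with $\alpha\in A_\la$. Then $f$ vanishes on
$(0,\la)$. Take an even $\varphi\in C_c^\infty(-\la,\la)$ and put
$\psi=\cF\varphi$. For $\la\leq t\leq\La$, Poisson summation reads
$\sum_{n\in\ZZ}\psi(nt)=\frac1t\sum_{m\in\ZZ}\varphi(m/t)=\varphi(0)/t$.
As $\sum_n|\psi(nt)|$ is bounded on $[\la,\La]$, Fubini gives
$$[\cF f,\varphi]=[S\alpha,\psi]
=\int_\la^\La\alpha(t)\sum_{n\geq1}\psi(nt)\,dt
=\frac{\varphi(0)\wh\alpha(1)-\psi(0)\wh\alpha(0)}2=0 .$$
So $f\in K_\la$. By \eqref{mellin}, $Mf/\zeta^*$ is the entire
function $\wh\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the two propositions, $N_\la=\{0\}$ for $\la\geq1$ and
$N_\la=W'_\la$ for $\la<1$. The first equality is part 3. The second
gives the orthogonal decomposition and shows that $W'_\la$ is a closed
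subspace of $K_\la$; it therefore contains $W_\la$. Since
$K_\la=\bigcap_{\mu<\la}K_\mu$, formula \eqref{N} also gives
$W'_\la=\bigcap_{\mu<\la}W'_\mu$.

Next,
\begin{equation}\label{nest}
W'_\la\subset W_\mu\qquad(0<\mu<\la<1).
\end{equation}
To see this, let $\alpha\in A_\la$ with $S\alpha\in K$. Take a smooth
$\phi\geq0$ supported in $[\mu/\la,\la/\mu]$ with
$\int\phi(v)\,dv/v=1$, and write
$(\alpha*\phi)(t)=\int\alpha(t/v)\phi(v)\,dv/v$. This function is
smooth, is supported in $[\mu,1/\mu]$ and has Mellin transform
$\wh\alpha\,\wh\phi$, so it lies in $A_\mu$. As the support of $\phi$
shrinks to $\{1\}$, the sum $S(\alpha*\phi)=(S\alpha)*\phi$ tends to
$S\alpha$ in $K$.

By \eqref{nest} the spaces $W'_\la\ominus W_\la$ are pairwise
orthogonal. As $K$ is separable, this proves part 2. We also obtain
$$W'_\la\subset\bigcap_{\mu<\la}W_\mu\subset\bigcap_{\mu<\la}W'_\mu
=W'_\la,\qquad
\bigcup_{\la<\mu<1}W_\mu\subset\bigcup_{\la<\mu<1}W'_\mu\subset W_\la.$$

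It remains to show that the first union is dense in $W_\la$. A smooth
$\alpha\in A_\la$ vanishes to infinite order at $\la$ and $\La$.
Cutting it off near these points gives
$\alpha_j\in C_c^\infty(\la,\La)$ with $\alpha_j\to\alpha$ in $C^1$.
Fix $\beta_0,\beta_1\in C_c^\infty(\la,\La)$ with
$\wh{\beta_k}(l)=\delta_{kl}$ for $k,l\in\{0,1\}$, and put
\begin{equation}\label{correct}
\alpha_j^\circ=\alpha_j-\wh{\alpha_j}(0)\beta_0-\wh{\alpha_j}(1)\beta_1 .
\end{equation}
Each $\alpha_j^\circ$ is a smooth element of some $A_\mu$ with
$\la<\mu<1$, and $\alpha_j^\circ\to\alpha$ in $C^1$. By
\eqref{riemann}, $S\alpha_j^\circ\to S\alpha$ in $K$.
\end{proof}

\section{The mean square of zeta and the absence of exceptional $\la$}

Burnol's approximation $H\!P_\la$ to a Hilbert--P\'olya space is
$K_\la\ominus W_\la$, and he asks whether it can be strictly larger
than $Z_\la$. He relates this to possible jumps in the chain of spaces
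of functions of exponential type attached to the measure
$|\zeta(\frac12+i\tau)|^2d\tau$. For general measures such jumps do
occur, even at countably many prescribed types \cite[Theorem 2]{BB}.
For this measure they are excluded by the Hardy--Littlewood estimate
\cite[Theorem 7.3]{Tit}
$$\int_0^T|\zeta(\tfrac12+i\tau)|^2\,d\tau=O(T\log T)\qquad(T\geq2).$$

\begin{theorem}
For every $0<\la<1$ one has $W_\la=W'_\la$, and so $H\!P_\la=Z_\la$.
\end{theorem}

\begin{proof}
Let $\omega(\tau)=1+|\zeta(\frac12+i\tau)|^2$. Splitting the line at
$|\tau|=R,2R,4R,\dots$, we get from the mean square estimate
\begin{equation}\label{HL}
\int_\RR\frac{\omega(\tau)\,d\tau}{R^2+\tau^2}
=O\Bigl(\frac{\log R}R\Bigr)\qquad(R\geq2).
\end{equation}
For $g\in L^2(\RR)$ write $\wt g(\tau)=\int g(x)e^{-i\tau x}dx$ and
$\|g\|_\omega^2=\frac1{2\pi}\int|\wt g|^2\omega\,d\tau$. Put
$X=\log\La$, and let $E$ be the closure of $C_c^\infty(-X,X)$ in this
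norm.

\emph{Reduction.} By Section 3, an element of $W'_\la$ is $f=S\alpha$
with $\alpha\in A_\la$ square-integrable. The function
$g(x)=e^{x/2}\alpha(e^x)$ is supported in $[-X,X]$, and
$\wt g(\tau)=\wh\alpha(\frac12+i\tau)$. Identity \eqref{mellin}
continues analytically to $\sigma>\frac12$, and $t^{-\epsilon}f\to f$
in $K$ as $\epsilon\downarrow0$. So the Mellin--Plancherel transform
of $f$ on the critical line is $\zeta\wh\alpha$, and
\begin{equation}\label{graph}
\|g\|_\omega^2=\|\alpha\|^2+\|S\alpha\|^2<\infty .
\end{equation}
It suffices to prove $g\in E$. For then approximants of $g$ correspond
to $\alpha_j\in C_c^\infty(\la,\La)$ with $\alpha_j\to\alpha$ in $K$.
The coefficients in \eqref{correct} tend to $0$, and \eqref{graph}
applied to $\alpha-\alpha_j^\circ$ gives $S\alpha_j^\circ\to f$.

\emph{Every $h$ of bounded variation supported in $[-X,X]$ is in $E$.}
Take $\phi\in C_c^\infty(-X,X)$ with integral $1$. For $\frac12<r<1$
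the product $\wt h(r\tau)\,\wt\phi((1-r)\tau)$ is the transform of an
element of $C_c^\infty(-X,X)$. It tends to $\wt h(\tau)$ as $r\to1$,
and it is $O(1/(1+|\tau|))$ uniformly in $r$. By \eqref{HL}, dominated
convergence applies.

\emph{Approximation of $g$ by such functions.} Put
$$g_R(x)=R\int_0^\infty g(x-y)e^{-Ry}\,dy,\qquad
\ell(R)=\int_0^\infty g(X-y)e^{-Ry}\,dy .$$
Since $\wt{g_R}(\tau)=\wt g(\tau)R/(R+i\tau)$, dominated convergence
gives $\|g_R-g\|_\omega\to0$ as $R\to\infty$. The function $g_R$ is
absolutely continuous and vanishes for $x<-X$. Its truncation
$h_R=g_R\mathbf 1_{[-X,X]}$ has bounded variation, so $h_R\in E$. For
$x>X$ we have $g_R(x)=R\,\ell(R)e^{-R(x-X)}$. Hence, by \eqref{HL},
$$\|g_R-h_R\|_\omega^2=\frac{R^2|\ell(R)|^2}{2\pi}
\int_\RR\frac{\omega(\tau)\,d\tau}{R^2+\tau^2}
=O\bigl(|\ell(R)|^2R\log R\bigr).$$
Write $\ell(R)=\int_0^\infty R^{-1}g(X-v/R)e^{-v}dv$. Minkowski's
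inequality gives the classical bound for the Laplace transform,
$$\Bigl(\int_0^\infty|\ell(R)|^2dR\Bigr)^{1/2}
\leq\|g\|_{L^2}\int_0^\infty v^{-1/2}e^{-v}\,dv<\infty .$$
But $\int_2^\infty dR/(R\log R)$ diverges. So $|\ell(R)|^2R\log R\to0$
along some sequence $R\to\infty$. Along it $\|h_R-g\|_\omega\to0$, and
$g\in E$.
\end{proof}

\section{Dirichlet $L$-series}

Let $\chi$ be an even primitive character of conductor $q>1$, and put
$L^*(s,\chi)=\pi^{-s/2}\Gamma(\frac s2)L(s,\chi)$. This function is
entire and bounded in vertical strips, its zeros are the non-trivial
zeros of $L(s,\chi)$, and
$$L^*(s,\chi)=\varepsilon\,q^{1/2-s}L^*(1-s,\overline\chi)$$
for a constant $\varepsilon$ of modulus $1$ \cite[Chapter 9]{Dav}. The
twisted sum $S_\chi\alpha(t)=\sum_{n\geq1}\chi(n)\alpha(t/n)/n$
satisfies \eqref{start}, and it satisfies \eqref{mellin} with
$L(s,\chi)$ in place of $\zeta(s)$. Evaluators at the zeros of
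$L(s,\chi)$ are defined as in Section 2.

\begin{theorem}[Burnol {\cite[6.30]{FZ}}]
The evaluators $Z^\la_{\rho,k}$, $0\leq k<m_\rho$, at the non-trivial
zeros of $L(s,\chi)$ have dense span in $K_\la$ exactly when
$\la\geq1/\sqrt q$.
\end{theorem}

\begin{proof}
A function $f\in K_\la$ is orthogonal to these vectors, for the scalar
product, if and only if $G(s)=Mf(s)/L^*(s,\overline\chi)$ is entire.
Suppose this holds with $f\neq0$. Then
$$M(\cF f)(s)/L^*(s,\chi)=\overline\varepsilon\,q^{s-1/2}G(1-s).$$
Both $L$-series have modulus at least $2-\zeta(2)$ for $\sigma\geq2$,
so the growth argument of Proposition \ref{division} applies to both
quotients in $\sigma\geq\frac12$. Thus $G=\wh\alpha$ for a non-zero
$\alpha\in K$ whose support has extreme points $0<a<b<\infty$. By
Mellin uniqueness $f=S_{\overline\chi}\alpha$ and $\cF f=S_\chi\beta$,
where $\beta(t)=\overline\varepsilon\sqrt q\,(I\alpha)(qt)$. Now
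\eqref{start} gives $\la\leq a<b\leq1/(q\la)$, so $\la<1/\sqrt q$.

Conversely let $\la<1/\sqrt q$, and take a smooth $\alpha\neq0$
supported in $[\la,1/(q\la)]$. The function
$$f(t)=S_{\overline\chi}\alpha(t)
=\frac1t\sum_{n\geq1}\overline\chi(n)\,I\alpha(n/t)$$
is non-zero, vanishes on $(0,\la)$, and is $O(1/t)$ by partial
summation. For $\varphi$ and $\psi$ as in Proposition \ref{converse},
twisted Poisson summation shows that
$\sum_{n\geq1}\overline\chi(n)\psi(nt)$ is a constant multiple of
$\frac1t\sum_{m\geq1}\chi(m)\varphi(m/(qt))$. This vanishes for
$t\leq1/(q\la)$, so $[\cF f,\varphi]=0$. Therefore $f\in K_\la$, and
$Mf(s)/L^*(s,\overline\chi)=\wh\alpha(s)$ is entire.
\end{proof}

\end{document}
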